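# Witness extraction beyond arithmetic: the universally realizable sentences of analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miquel's general witness extraction theorems for Krivine realizability need a *conditional refutation* of the predicate, which he obtained for arithmetical predicates. We determine exactly which predicates of second-order arithmetic have one. The main theorem says that a sentence of second-order arithmetic has a universal realizer if and only if it is true, remains true after adding one Cohen real, and remains true after adding ℵ₁ Cohen reals. The realizer needs neither `quote` nor oracles. We also give an extraction procedure that needs no refutation and works for every formula.

## 1. Introduction

### Setting

We work in ZFC, in the framework of Miquel [M, §§2–5].

A *calculus* is λ_c with countably many instructions, including `cc`, the numerals n̂, `s`, `rec`, `stop` and `print`, and with any evaluation relation ≻ containing Miquel's rules for them. It is *standard* if these are its only rules, except possibly the rule for `quote`. A standard calculus is deterministic, and has no rule for `stop` or n̂. A closed term is *plain* if its only constants are `cc`, `s`, `rec` and numerals.

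Let Λ be the set of closed terms, Π the set of stacks, and ◇ the empty stack. A *pole* ⫫ is a set of processes closed under anti-evaluation. We write ξ ⊩ A if ξ⋆π ∈ ⫫ for all π ∈ ‖A‖, where

- ‖A→B‖ = {ξ·π : ξ ⊩ A, π ∈ ‖B‖};
- ‖{n}→B‖ = {n̂·π : π ∈ ‖B‖};
- ‖null(n)‖ is ∅ if n = 0, and Π otherwise;
- universal quantifiers are interpreted by unions.

Equality and the other connectives have their second-order encodings. A *universal realizer* of A realizes A for every pole.

A formula is *analytical* if it is built from atoms null(e) and X(e₁,…,e_k) using →, ∀X, and ∀ᴺx A := ∀x({x}→A). This is the full language of second-order arithmetic. It includes ∃ᴺx A := ∀Z(∀ᴺx(A→Z)→Z). "True" means true in the full standard model.

### Previous results

Let t be a universal realizer of ∃ᴺx A(x). When A(x) is f(x)=0, Miquel extracts a witness from t and relates his method to Friedman's [M, §§5.2, 8].

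His general theorems assume a *conditional refutation* of A: a term r that universally realizes {n}→¬A(n) whenever A(n) is false. They state [M, §§5.4, 5.6]:

- **(E1)** t ⋆ (λxy. print x (r x y))·π eventually prints a true witness.
- **(E2)** If d decides A, then t ⋆ (λxy. d x (stop x)(r x y))·π stops on a true witness.

Miquel obtains r for arithmetical A from a theorem of Krivine [K09]. Guillermo and Miquey [GM] later characterized the universal realizers of arithmetical formulas.

The strongest general result we know is Krivine's theorem that true Σ¹₃ sentences are realized in every realizability algebra [K15]. We regard conditional refutations for Π¹₃ predicates as implicit in it.

Krivine [K16] also realizes all true sentences of analysis for one particular pole, in an uncountable algebra with oracles. That proof uses bar recursion and continuity of the pole, and does not give universal realizers. Choice principles have been realized using extra instructions [K03, K21] or special algebras [S, K16].

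### New results

Let C = 2^{<ω} be Cohen forcing and let C_{ω₁} = Add(ω,ω₁). Call an analytical sentence **Cohen-valid** if it is true, is forced by C, and is forced by C_{ω₁}.

**Theorem 1.**

(a) In any calculus, for every analytical A(x) there is a plain term θ_A that universally realizes {n}→A(n) whenever A(n) is Cohen-valid.

(b) In a standard calculus, every analytical sentence with a universal realizer is Cohen-valid.

**Theorem 2.** Let A(x) be analytical and put r = θ_{¬A}. Consider the condition

> (↓) For every n, if C or C_{ω₁} forces A(n), then A(n) is true.

(a) If (↓) holds, r is a conditional refutation of A. Hence (E1) and (E2) hold for every universal realizer t of ∃ᴺx A(x).

(b) In a standard calculus, if (↓) fails, A has no conditional refutation.

(c) Without assuming (↓), the process in (E1) prints some n such that A(n) is true or is forced by C or by C_{ω₁}.

**Corollary 3.**

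(a) Every analytical sentence provable in ZFC has a plain universal realizer. This includes all analytical instances of countable and dependent choice.

(b) Every analytical predicate has a conditional refutation if V is a C_{ω₁}-extension of an inner model of ZFC, or if there is a proper class of Woodin cardinals.

(c) If V = L and the calculus is standard, some Σ¹₃ predicate has no conditional refutation.

Thus the existence of conditional refutations for all analytical predicates is independent of ZFC, and its consistency needs no large cardinals.

Our last result removes the refutation hypothesis altogether. The price is that many machine runs are interleaved.

**Theorem 4.** In a calculus with computable evaluation, one can enumerate, uniformly in t, the set W(t) of numbers that t proposes under the tests of §7. For every formula A(x) of Miquel's system PA2⁺, if t universally realizes ∃ᴺx A(x), then W(t) contains a true witness.

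The main step towards Theorem 1 is a trichotomy. The reals of a realizability model of a countable calculus have one of just three theories (Proposition 9). On the way we show that each of these reals lies in a Cohen extension of Krivine's inner model. This answers, in our setting, a version of a question of Karagila [Ka].

## 2. A uniformly realized theory

Code terms and stacks as hereditarily finite sets, and enumerate Λ = {ξ_i : i∈ω} without repetition.

By reflection, fix U = V_η with cf(η) > ω that is Σ_k-elementary in V. Take k large enough that U computes Cohen-validity correctly and satisfies the finitely many theorems of ZFC used below. Fix a well-order < of U that refines rank. Every countable subset of U has a strict upper bound.

We now let individuals range over U, and predicate variables over all maps U^m → P(Π). Put ‖{a}→A‖ = ∅ for a∉ω. The proofs of adequacy and of the types of `s` and `rec` in [M, §§3–4] apply unchanged.

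Let ℒ be the second-order language with the following symbols.

- There is a symbol for every function U^m → U. The successor is a+1 = a∪{a}, and the other primitive recursive functions are extended to U arbitrarily.
- A constant **p** denotes the current pole.
- The predicate null is interpreted as before, and ‖N(a)‖ = ‖∀Z(({a}→Z)→Z)‖.
- ‖E(n,a)‖ is a(n) if n∈ω and a : ω→P(Π), and is ∅ otherwise.

Write ⟦R⟧ for the characteristic function of a relation R on U. Let ν(a) = a for a∈ω, and ν(a) = 0 otherwise.

For each ℒ-formula φ(x,y⃗) without free predicate variables, define χ_φ, with values in {0,1}, by

> χ_φ(P,i,x,y⃗) = 1 iff P is a pole, i∈ω, and ξ_i realizes φ(x,y⃗) for the pole P.

Being a function on U, χ_φ is a symbol of ℒ. The theory T consists of the universal closures of the following formulas.

- **(Id)** Every identity e=e′ that is true in U and does not mention **p**.
- **(Nat)** null(0); ¬null(x+1); N(0); N(x)→N(x+1); and Z(0) → ∀y(Z(y)→Z(y+1)) → ∀x(N(x)→Z(x)).
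- **(WF)** ∀x(∀y(⟦yRx⟧=1→Z(y))→Z(x)) → ∀x Z(x), for each well-founded relation R on U.
- **(Name)** ∃a∀x(X(νx) ↔ E(νx,a)).
- **(Cover)** φ(x,y⃗) → ∃i[χ_φ(**p**,i,x,y⃗)=1 ∧ ∀z(χ_φ(**p**,i,z,y⃗)=1 → φ(z,y⃗))], for each φ as above.

Henkin models are understood to satisfy full comprehension.

**Lemma 5.** Every ℒ-sentence true in all Henkin models of T has a plain universal realizer.

*Proof.* By Henkin completeness and adequacy it suffices to realize the axioms. Write I = λx.x and ⟨u,v⟩ = λz.z u v. The definition of Leibniz equality gives:

> (∗) Suppose w ⊩ a=b, and suppose u ⊩ A in case a and b are equal. Then w u ⊩ A.

Indeed, instantiate the predicate variable by Z with Z(b) = ‖A‖, and with Z(a) = ∅ if a≠b.

(Id) is realized by I. The five axioms (Nat) are realized by I, I, λk.k 0̂, λn.n s, and λufn.n(rec u (λm.f)).

For (WF), put W = HH with H = λhf.f(λw.w(h h f)). Let f realize the premise. For every π we have W⋆f·π ≻* f⋆(λw.w(Wf))·π. By (∗) and R-induction on a, this process lies in ⫫ whenever π∈‖Z(a)‖.

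(Name) is realized by λk.k⟨I,I⟩, taking a = X↾ω.

(Cover) is realized by λuk.k⟨I, λw.w u⟩: given u ⊩ φ(x,y⃗), take i with ξ_i = u and use (∗). ∎

For analytical A, let Aᴺ be the ℒ-formula obtained by replacing each ∀ᴺx with ∀x(N(x)→ ·). With number parameters in ω, A has the same falsity value over U as over ω. The term λfn.n f converts {a}→B into N(a)→B, and λfx.f(λk.k x) converts back. By induction on A, plain terms universally realize A→Aᴺ and Aᴺ→A, uniformly in the parameters.

## 3. The inner model

Throughout §§3–4, fix a Henkin model 𝒩 of T with domain U\*. We may assume that Leibniz equality is identity.

An *𝒩-set* is a set or relation belonging to 𝒩. It is *definable* if it is defined in 𝒩 using individual parameters only. *Well-founded* means that every nonempty 𝒩-set has a minimal element. Full comprehension permits induction and recursion along well-founded relations.

By (Id), B = {α : α=⟦α=1⟧} is a Boolean algebra. It is nontrivial by (Nat). On U, let mix(α,x,y) be x if α=1, and y otherwise. In 𝒩, say that x and y *agree on* α if α ≤ ⟦x=y⟧. Then mix(α,x,y) agrees with x on α and with y on ¬α. We use two consequences of (Id).

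- **Mixing.** Each set {x : ⟦R(x,y⃗)⟧=1} is closed under mix(α,·,·).
- **Transfer.** If an implication e₁=e₁′ ∧ … ∧ e_m=e_m′ → e=e′ holds universally in U, it holds in 𝒩. This follows from the true identity mix(⋀_j⟦e_j=e_j′⟧,e,e′) = e′.

Write x <_α y for α ≤ ⟦x<y⟧, and put

D = {α∈B : <_α is well-founded}.

The ultrafilter D and its well-founded quotient are due to Krivine [K15]. We prove their properties from T, because we need them uniformly in the pole.

**Lemma 6.** D is an ultrafilter, and the relation ⟦x<y⟧∈D is well-founded.

*Proof.* Let J_α be the union of all 𝒩-sets without a <_α-minimal element. Then α∈D iff J_α = ∅. Mixing predecessors shows:

> (1) If α∧β=0, and z agrees on α with a member of J_α and on β with a member of J_β, then z∈J_{α∨β}.

So if a disjoint join belongs to D, one of its two parts does. Also D is upward closed, 0∉D, and 1∈D by (WF). To see that D is an ultrafilter, it remains to show that α and β=¬α cannot both belong to D.

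Suppose they do. Let R be the disjoint union of the well-founded relations <_α and <_β. Define rank comparison by the recursion

x ≼ y iff ∀x′Rx ∃y′Ry (x′ ≼ y′).

The usual inductions, which need no choice, show that ≼ is a linear preorder, and that x ⋠ y iff y ≼ x′ for some x′Rx. Write these comparisons as ρ_α(x) ≤ ρ_β(y), and so on. Ranks increase strictly along R, and the ranks attained in each copy form an initial segment. Elements that agree on α have the same <_α-predecessors, hence the same ρ_α. The same holds for β.

Let φ(z,α) say ρ_α(z)=ρ_β(z). In U, let m(P,i,a) be the <-least z with χ_φ(P,i,z,a)=1, or 0 if there is none. Let δ(P,a) be a strict upper bound of the countable set {m(P,i,a) : i∈U}. In 𝒩, put δ = δ(**p**,α).

By symmetry assume ρ_α(δ) ≤ ρ_β(δ), and choose y with ρ_β(y)=ρ_α(δ). Then z = mix(α,δ,y) satisfies φ. By (Cover), for some i the set Z = {v : χ_φ(**p**,i,v,α)=1} contains z, and all its members satisfy φ. By transfer, m = m(**p**,i,α) lies in Z and ⟦m<δ⟧=1. By mixing, mix(α,m,z)∈Z. Hence

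ρ_α(m) = ρ_β(z) = ρ_α(δ),

which contradicts m <_α δ. So D is an ultrafilter.

Now suppose a nonempty 𝒩-set X has no minimal element for the relation ⟦x<y⟧∈D. We may assume X is closed under agreement on members of D. Using the pairing function of U, put

Y = {(α,z) : α∈D and z∈X∩J_{¬α}}.

This is nonempty, because J₀ = U\*.

Given (α,z)∈Y, choose y∈X with γ = α∧⟦y<z⟧ ∈ D. Then β = α∧¬γ is not in D, so there is v∈J_β. Also choose w∈J_{¬α} with w <_{¬α} z. Let z′ agree with y on γ, with v on β, and with w on ¬α. By (1), (γ,z′)∈Y.

Let R be the lexicographic order on {0,1}×U. Checking separately on γ, β and ¬α gives ⟦(γ,z′) R (α,z)⟧ = 1. So Y has no minimal element for this relation, contradicting (WF). ∎

Let M = U\*/D be the quotient by the relation ⟦x=y⟧∈D, and write [x] for the class of x. Skolem functions for U are symbols of ℒ, so the usual induction gives Łoś's theorem:

M ⊨ ψ([x₁],…,[x_m]) iff ⟦ψ(x₁,…,x_m)⟧∈D.

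Thus M is an elementary extension of U with all its functions and relations. We call a subset of M an 𝒩-set, or definable, if its preimage is. By Lemma 6, < is well-founded on M in the sense of 𝒩. Externally, M may be ill-founded.

The map x ↦ [x] is a bijection from N onto ω^M. It maps into ω^M and is injective by induction on N. It is surjective because there can be no least omitted element.

By induction, νx=x on N. By transfer, the defining equations of the primitive recursive functions therefore hold on N, and the usual inductions show that N is closed under these functions. So the bijection is an isomorphism of arithmetical structures.

Let ℛ be the family of 𝒩-subsets of ω^M. Coding relations as sets, we obtain, for analytical A and x∈N,

> (2) 𝒩 ⊨ Aᴺ(x) iff (ω^M,ℛ) ⊨ A([x]).

By (Name), every member of ℛ is definable.

**Lemma 7.** Let u be a definable subset of some b∈M. There is a sequence (S_i)_{i∈ω} in M such that u is the union of those S_i, i∈ω^M, that are contained in u.

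*Proof.* Let φ(x,y⃗) define the preimage of u. In M, put

S_i = {z∈b : χ_φ([**p**],i,z,[y⃗])=1}.

Given [x]∈u, take i from (Cover). Then [x]∈S_{[i]}.

Suppose [z]∈S_{[i]}. Then α = χ_φ(**p**,i,z,y⃗) lies in D. The element z′ = mix(α,z,x) satisfies χ_φ(**p**,i,z′,y⃗)=1, so it satisfies φ. Hence [z]=[z′]∈u. ∎

## 4. Three possible theories of the reals

For a real c that is Cohen over M, we form M[c] as the usual quotient of names. The forcing theorem holds for this construction even if M is ill-founded, and M[c] has the same natural numbers as M.

If c∈ℛ, all reals of M[c] belong to ℛ. Indeed, each has the form {n : ∃k (c↾k forces n∈ẏ)}.

The use of infinitary formulas in the next proof is in the spirit of Bukovský's characterization of generic extensions [B].

**Lemma 8.** Every x∈ℛ∖M belongs to M[c] for some c∈ℛ that is Cohen over M.

*Proof.* In M, let F be the set of propositional formulas generated from variables v_n (n∈ω) by negation and countable disjunction. Code them so that subformulas have smaller rank.

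By recursion in 𝒩, let u⊆F be the set of formulas that are true when v_n is read as "n∈x". This set is definable. Take (S_i) from Lemma 7, with S_i⊆F, and let g = {i : S_i⊆u}.

*Step 1: a countable forcing in M.* Work in M. For finite p⊆ω, put S_p = ⋃_{i∈p} S_i. Given a family P of finite sets, call p∈P *good in P* if:

1. S_p contains no pair ψ, ¬ψ, and no pair ψ_n, ¬⋁_mψ_m.
2. For each ψ∈F, there is q⊇p in P with ψ∈S_q or ¬ψ∈S_q.
3. If ⋁_nψ_n∈S_p, there are n and q⊇p in P with ψ_n∈S_q.

Start with all finite subsets of ω. Repeatedly discard the members that are not good, taking intersections at limit stages. This process stabilizes at a family P∈M, all of whose members are good in P.

Every M-finite p⊆g survives. We prove this by induction on the stage, which is legitimate because the assertion defines an 𝒩-set. Since S_p⊆u, condition 1 holds. For conditions 2 and 3, a formula of the required kind lies in u, and hence in S_i for some i∈g. Then q = p∪{i} has survived so far and is as required.

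*Step 2: a Boolean algebra in M.* Work in M again, and order P by reverse inclusion. In its Boolean completion, let |ψ| be the value of the statement "ψ∈S_p for some p in the generic filter". Conditions 1–3 give

|¬ψ| = ¬|ψ| and |⋁_nψ_n| = ⋁_n|ψ_n|.

So 𝔸 = {|ψ| : ψ∈F} is closed under complements and countable joins. By the countable chain condition, it is a complete subalgebra. It has a countable dense subset, consisting of the elements ⋀{a∈𝔸 : p≤a} for p∈P.

*Step 3: a generic filter in 𝒩.* If ψ∈u, then ψ∈S_i for some i∈g. Since {i}∈P, we have |ψ|≠0. Applying this to ψ∧¬ψ′ shows that ψ∈u and |ψ|≤|ψ′| imply ψ′∈u.

Therefore H = {|ψ| : ψ∈u} is an ultrafilter, and |ψ|∈H iff ψ∈u. By the truth clause for disjunctions, if H contains the join of a family that is countable in M, it contains a member of that family. Moreover x = {n : |v_n|∈H}.

Since x∉M, H contains no atom. There are only countably many atoms, so H contains the complement b of their join. Below b, the algebra 𝔸 is atomless and has a countable dense subset. Hence M contains a dense embedding e of 2^{<ω} into the nonzero elements below b.

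Put c = ⋃{σ : e(σ)∈H}. Then c∈ℛ. The image under e of any dense set in M is countable and has join b, so it meets H. Thus c is Cohen over M. Finally,

x = {n : ∃k e(c↾k) ≤ |v_n|} ∈ M[c]. ∎

For analytical A, with number and real parameters a⃗, write A^∞(a⃗) for "C_{ω₁} forces A(a⃗)". We use four standard facts of ZFC; see [J, Chapters 14–16] for background.

- **(F1)** By weak homogeneity, C and C_{ω₁} each decide all analytical statements about ground-model parameters. So A ↦ A^∞ fixes atoms and commutes with connectives and number quantifiers.
- **(F2)** A^∞(a⃗) is absolute between a model and its Cohen extensions, because C×C_{ω₁} is forcing equivalent to C_{ω₁}.
- **(F3)** If (∃Y A)^∞(a⃗), then C forces ∃Y A^∞(a⃗,Y). Indeed, a name for the witness uses countably many coordinates, and the remaining coordinates form a copy of C_{ω₁}.
- **(F4)** If d is Cohen over V and c∈V[d] is a real, then V[d] equals V[c] or is a Cohen extension of V[c]. Indeed, the quotient forcing is a suborder of C, so it is countable.

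**Proposition 9.** There is Q among the trivial forcing, C and C_{ω₁} such that, for all analytical A and all n∈ω^M,

(ω^M,ℛ) ⊨ A(n) iff M ⊨ "Q forces A(n)".

One can take Q = C_{ω₁} unless ℛ is the set of reals of M, or of M[c] for some Cohen real c∈ℛ.

*Proof.* In the two exceptional cases, take Q trivial or Q = C respectively, using (F1).

Otherwise, let 𝒢 be the set of c∈ℛ that are Cohen over M. It is nonempty by Lemma 8. We have:

> (3) For c∈𝒢 and y∈ℛ, there is d∈𝒢 such that y∈M[d] and M[d] is a Cohen extension of M[c].

To see this, choose z∈ℛ∖M[c], apply Lemma 8 to a real coding (c,y,z), and use (F4).

We prove by induction on A, simultaneously for all c∈𝒢 and all parameters a⃗∈M[c], that

(ω^M,ℛ) ⊨ A(a⃗) iff M[c] ⊨ A^∞(a⃗).

By (F1), only the step from A to ∃Y A needs an argument.

Suppose y∈ℛ witnesses ∃Y A(a⃗,Y), and take d from (3). By induction, M[d] ⊨ A^∞(a⃗,y). So (∃Y A)^∞(a⃗) holds in M[d], and by (F2) it holds in M[c].

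Conversely, suppose it holds in M[c], and take any d given by (3). By (F3), M[d] ⊨ A^∞(a⃗,y) for some real y∈M[d]. Then y∈ℛ, and by induction y is a witness.

A final application of (F2), from M[c] to M, proves the proposition. ∎

**Proof of Theorem 1(a).** Let σ be the characteristic function of {n∈ω : A(n) is Cohen-valid}. The structure U satisfies "if σ(n)=1, then all three forcings force A(n)". Hence so does M.

By Proposition 9 and (2), every Henkin model of T satisfies

∀x(N(x) → σ(x)=1 → Aᴺ(x)).

Let τ be a plain universal realizer of this sentence, given by Lemma 5. Let j be the plain conversion from Aᴺ to A. Then θ_A = λx. j(τ (λk.k x) I) is as required. ∎

## 5. Proof of Theorem 1(b)

Let t universally realize the analytical sentence A in a standard calculus. The empty pole shows that A is true [M, §3.3].

### C forces A

Call the terms λx.x x…x *marks*. There are infinitely many, and none has a proper closed subterm.

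Evaluation never creates a mark, where occurrences inside continuations are counted. For β-reduction, any new subterm properly contains the closed term that was substituted. The other rules create only numerals, continuations and applications.

Label the marks not occurring in t bijectively with the conditions of C. For a term, stack or process e, let ℓ(e) be the meet of the labels occurring in e, taken in the Boolean completion of C. Then ℓ(t)=ℓ(n̂)=ℓ(◇)=1. Since p≻p′ implies ℓ(p)≤ℓ(p′), the set ⫫ = {p : ℓ(p)=0} is a pole.

For S⊆Π, put b(S) = ¬⋁_{π∈S}ℓ(π). A term ξ realizes the falsity value S iff ℓ(ξ)≤b(S). By density of the labels, the join of ℓ(ξ) over all such ξ is exactly b(S). It follows that

b(‖A₁→A₂‖) = ¬b(‖A₁‖) ∨ b(‖A₂‖).

Moreover, b turns unions into meets and is unchanged by prefixing a numeral. It has b(∅)=1 and b(Π)=0, and by density it is onto the Boolean algebra.

By induction on formulas, b(‖A‖) is therefore the Boolean value of A in the Cohen extension. Since t ⊩ A and ℓ(t)=1, this value is 1.

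### C_{ω₁} forces A

The following argument is related to Krivine's constructions in which a nontrivial algebra B prevents the reals from being well-orderable [K12].

Give the instruction `stop` the additional rule

stop ⋆ ξ_i·ξ·π ≻ ξ ⋆ î·π.

The extended evaluation relation is deterministic. Its poles are also poles of the original calculus, so t realizes A for each of them.

For these poles, (stop ξ_i) ⊩ N(i). So the proof of Lemma 5 also gives a single realizer of **(Cover′)**, the strengthening of (Cover) that requires N(i). Put T′ = T + (Cover′) + Aᴺ. Every consequence of T′ has a single realizer valid for all these poles.

Suppose C_{ω₁} does not force A.

**Claim.** Every Henkin model of T′ has B = {0,1}.

*Proof.* By (2) and Proposition 9, ℛ is the set of reals of M, or of M[c] for some Cohen real c∈ℛ. In either case there is a definable injection f : ℛ→M. It sends a real to itself in the first case, and to its <-least name in the second.

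For a∈U\*, put a⁺ = {[n] : N(n) and ⟦n∈a⟧=1}, a member of ℛ. Write z₀ and z₁ for the projections of a pair. Let φ(z,y⃗) express f(z₀⁺)=[z₁], where y⃗ are the parameters defining f.

In U, define the diagonal set

d(P,y⃗) = {i∈ω : no z has both χ_φ(P,i,z,y⃗)=1 and i∈z₀}.

If χ_φ(P,i,z,y⃗)=1 and z₀=d(P,y⃗), then i∉d(P,y⃗). Consequently some w has χ_φ(P,i,w,y⃗)=1 and i∈w₀. Choose w as a function of (P,i,y⃗), so that these implications transfer to 𝒩.

In 𝒩, choose z satisfying φ with z₀=d(**p**,y⃗), and take i∈N from (Cover′). By transfer we obtain w such that

χ_φ(**p**,i,w,y⃗)=1, ⟦i∈w₀⟧=1, and ⟦i∈z₀⟧=0.

Let α∈D, and put z′ = mix(α,w,z). By mixing, both w and z′ satisfy φ. Since [z′₁]=[w₁] and f is injective, (z′₀)⁺=w₀⁺. The latter set contains [i], so ⟦i∈z′₀⟧=1. But ⟦i∈z′₀⟧=α. Thus D={1}, which proves the claim. ∎

By the claim and completeness, a single term τ realizes

∀x(⟦x=1⟧≠0 → ⟦x=1⟧≠1 → ⊥)

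for all poles of the extended relation.

For j=0,1, let ⫫_j consist of the processes that evaluate to a process with head ĵ. For this pole, ĵ ⊩ ⊥. Taking x=j and using (∗), we obtain

τ ⋆ (λw.w 0̂)·(λw.w 1̂)·◇ ∈ ⫫_j.

So one deterministic computation ends both with head 0̂ and with head 1̂. This contradiction proves Theorem 1(b). ∎

## 6. Consequences for extraction

**Proof of Theorem 2.** By (F1), condition (↓) says that ¬A(n) is Cohen-valid whenever it is true. So (a) follows from Theorem 1(a) and Miquel's (E1) and (E2).

For (b), let r′ be any conditional refutation. Whenever A(n) is false, r′ n̂ universally realizes ¬A(n). Theorem 1(b) then gives (↓).

For (c), let G = {n : ¬A(n) is not Cohen-valid}. Fix π. Let ⫫ consist of the processes that evaluate to print⋆n̂·ξ·π for some n∈G and some ξ.

Suppose v ⊩ A(n). Then print⋆n̂·(r n̂ v)·π lies in ⫫. This is immediate if n∈G, and otherwise it follows from r n̂ v ⊩ ⊥. So λxy.print x (r x y) realizes ∀ᴺx(A(x)→Z) when ‖Z‖={π}. Hence the process in (E1) lies in ⫫. ∎

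**Proof of Corollary 3.** Theorems of ZFC hold in all forcing extensions, which gives (a).

For (b), suppose V is a C_{ω₁}-extension. Forcing further with C or C_{ω₁} gives another C_{ω₁}-extension of the same ground model. By homogeneity, the analytical theory is unchanged, so (↓) always holds. With a proper class of Woodin cardinals, no set forcing changes the theory of L(ℝ), by Woodin's theorem [L, Chapter 3].

For (c), take the Σ¹₃ predicate "x=0 or there is a nonconstructible real". In L it violates (↓) at n=1. ∎

**Remarks.**

1. None of the three conditions in Cohen-validity can be dropped in ZFC. Over L, the sentences "every real is constructible" and "some real constructs all reals" distinguish the three universes.

2. Because our realizers are plain, Miquel's CPS translation applies to them; it is not defined for `quote`. A proof of ∃ᴺx f(x)=0 in PA2⁺ from any Cohen-valid axioms thus gives a plain universal realizer t. By [M, §§5.2, 8.3] and confluence, the translation of t⋆(λxy.y(stop x))·◇ is a control-free program that reduces to a pair whose first component is a witness.

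3. The terms θ_A come from the completeness theorem. We make no claim about their efficiency.

## 7. Extraction without refutations

We now prove Theorem 4. As in the game arguments of [K03, GM], the pole will be the complement of a set of executions.

Let κ and γ be instructions with no evaluation rule that do not occur in t, adjoining them to the calculus at the outset if necessary. Let O⊆Λ, Q⊆Π and W(t)⊆ω be the least sets satisfying the rules below. A process is *reached* if it results, in zero or more steps, from t⋆κ·◇ or from some ξ⋆π with ξ∈O and π∈Q.

1. γ and all numerals belong to O, and ◇∈Q.
2. ξ·π∈Q if and only if ξ∈O and π∈Q.
3. If γ⋆π is reached, then π∈Q.
4. If κ⋆n̂·ξ·◇ is reached, then n∈W(t) and ξ∈O.

Interleaving these runs enumerates W(t), without reference to any formula. For example, if t = λk.k n̂ u with u plain, then W(t)={n}.

**Proof of Theorem 4.** The processes that are not reached form a pole. By rules 1 and 3, γ⋆π lies in this pole iff π∉Q.

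Call a falsity value S *correct* if S∩Q=∅. If S is correct, then γ realizes it. If S is not correct, no member of O realizes it. So S is correct exactly when it has a realizer in O.

By rule 2, ‖A₁→A₂‖ is therefore incorrect exactly when ‖A₁‖ is correct and ‖A₂‖ is incorrect. A union is correct iff all its parts are. Prefixing a numeral does not affect correctness. Finally, ∅ is correct and Π is not.

Read a predicate parameter F as the relation {n⃗ : F(n⃗) is correct}; every relation on ω arises in this way. By induction, a formula has a correct falsity value exactly when it is true.

The process t⋆κ·◇ is reached. Since t is a universal realizer, κ does not realize ∀ᴺx(A(x)→Z) when ‖Z‖={◇}. So there are n and ξ ⊩ A(n) such that κ⋆n̂·ξ·◇ is reached. By rule 4, n∈W(t) and ξ∈O. Hence ‖A(n)‖ is correct, and A(n) is true. ∎

As with (E1), the enumeration may be infinite, and it does not indicate which proposal is right. Given a decision procedure for A, it can be stopped at a true witness.
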